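# The coefficients of Ramanujan's theta derivatives: closed formulas, exact valuations and nonvanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramanujan claimed that two sequences of theta quotients, $U_{2t}$ and $V_{2t}$, have the form $\sum K_{\ell,m,n}E_2^\ell E_4^mE_6^n$. Amdeberhan, Ono and Singh expressed them as sums of linearly dependent products of $E_2,E_4,\dots,E_{2t}$. We give closed formulas for the coefficients $K_{\ell,m,n}$ themselves, and for their analogues for every power of the Dedekind eta function. We determine the exact powers of 2 and 3 in every $K_{\ell,m,n}$, so none of them vanishes. Nonvanishing extends to $\eta^k$ for all positive integers $k$ not divisible by 12, and fails for $k=12$. As a consequence we prove Bunkova's divisibility conjecture for the Weierstrass sigma function.

## 1. Introduction

Write $P=E_2$, $Q=E_4$, $R=E_6$ and $q=e^{2\pi i\tau}$. In his lost notebook Ramanujan considered

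$$
U_{2t}=\frac{\sum_{j\ge0}(-1)^j(2j+1)^{2t+1}q^{j(j+1)/2}}{\sum_{j\ge0}(-1)^j(2j+1)q^{j(j+1)/2}},\qquad
V_{2t}=\frac{\sum_{j\in\mathbb Z}(-1)^j(6j+1)^{2t}q^{j(3j+1)/2}}{\sum_{j\in\mathbb Z}(-1)^jq^{j(3j+1)/2}},
$$

and claimed that

$$
U_{2t}=\sum_{\ell+2m+3n=t}K^U_{\ell,m,n}P^\ell Q^mR^n,\qquad
V_{2t}=\sum_{\ell+2m+3n=t}K^V_{\ell,m,n}P^\ell Q^mR^n .
$$

The coefficients are unique, because $P,Q,R$ are algebraically independent. Throughout the paper,

$$N=2m+3n,\qquad t=\ell+N .$$

Both sequences belong to one family. Let $\delta=12\,q\,\frac{d}{dq}$, so that

$$
\delta\log\eta^2=P,\quad \delta P=P^2-Q,\quad \delta Q=4(PQ-R),\quad \delta R=6(PR-Q^2).\tag{1}
$$

For a parameter $w$, put

$$
F_t(w)=\frac{\delta^t\eta^{2w}}{\eta^{2w}}=(\delta+wP)^t\,1=\sum_{\ell+2m+3n=t}C_{\ell,m,n}(w)P^\ell Q^mR^n .
$$

The series of Jacobi and Euler for $\eta^3$ and $\eta$ give

$$
K^U_{\ell,m,n}=(2/3)^t\,C_{\ell,m,n}(3/2),\qquad K^V_{\ell,m,n}=2^t\,C_{\ell,m,n}(1/2).\tag{2}
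$$

### 1.1. Previous results

Ramanujan's claim was proved recursively by Berndt and Yee [BY] and by Berndt, Chan, Liu and Yesilyurt [BCLY]. Andrews and Berndt [AB, p. 364] remarked that it seems extremely difficult to find a general formula for all $K_{\ell,m,n}$.

Amdeberhan, Ono and Singh [AOS, Theorem 1.2] found the first explicit formulas for $U_{2t}$ and $V_{2t}$. With $\epsilon_k=4^kB_{2k}/(2k\,(2k)!)$, their theorem states that

$$
\sum_{t\ge0}\frac{U_{2t}z^{2t}}{(2t+1)!}=\exp\sum_{k\ge1}\epsilon_kE_{2k}z^{2k},\qquad
\sum_{t\ge0}\frac{V_{2t}z^{2t}}{(2t)!}=\exp\sum_{k\ge1}(4^k-1)\epsilon_kE_{2k}z^{2k}.\tag{3}
$$

Expanding gives $U_{2t}=\sum_{\lambda\vdash t}\phi_U(\lambda)E_\lambda$, where $E_\lambda=\prod_iE_{2\lambda_i}$, and similarly for $V_{2t}$. Such partition traces were developed further in [AGOS] and [BP]. Matsusaka [Mat] gave Bell polynomial formulas for both sequences in terms of the derivatives of $E_2$.

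These formulas use infinitely many algebraically dependent generators, so their weights are not Ramanujan's coefficients. For example, $V_8$ contains $140E_4^2-272E_8$, and $K^V_{0,2,0}=-132$.

The numbers $K^U_{0,m,n}$ are rescalings of the coefficients $a_{m,n}$ in

$$
\sigma(z)=\sum_{m,n\ge0}a_{m,n}\,(g_2/2)^m(2g_3)^n\frac{z^{2N+1}}{(2N+1)!}.
$$

Weierstrass gave a recursion for the $a_{m,n}$ [DLMF, §23.9]. Nakayashiki [Na] expanded $\sigma$ as a tau function whose coefficients are determinants, and Ônishi [On] used this to prove integrality results.

Bunkova [Bu] conjectured exact formulas for the 2-adic and 3-adic valuations of $a_{m,n}$, and checked them for $m,n\le100$. Her conjecture implies that $\sigma$ is a Hurwitz series over $\mathbb Z[g_2/2,6g_3]$. That consequence is treated in recent work of Kornev [Ko], and we do not claim it. We know of no earlier proof of the exact valuations.

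### 1.2. New results

For a cell $s=(i,j)$ of a partition, let $c(s)=j-i$ be its content and $h(s)$ its hook length. Define

$$
\omega(\lambda)=\prod_{s\in\lambda}\frac{2c(s)+1}{h(s)^2\,(2c(s)+3)},\qquad
\omega(\lambda,\mu)=\omega(\lambda)\,\omega(\mu)\prod_{s\in\lambda,\ s'\in\mu}\Big(1-\frac4{(2c(s)+2c(s')+3)^2}\Big)^{-1},
$$

and

$$
S_{m,n}=\frac{3^m}{12^N}\sum\frac{(-1)^{|\mu|+i_1+i_3}\,2^j\,3^{i_1+i_2+i_3}}{j!}
\binom{|\lambda|+1}{i_1}\binom{|\mu|+1}{i_2}\binom{m+i_3}{i_3}\binom{n+i_4}{i_4}\,\omega(\lambda,\mu).\tag{4}
$$

This finite sum runs over partitions $\lambda,\mu$ and integers $j,i_1,\dots,i_4\ge0$ with

$$j+|\lambda|+|\mu|=N,\qquad j+i_1+i_2+2i_3+2i_4=n.$$

Write $(x)_\ell=x(x+1)\cdots(x+\ell-1)$. For a pair $(m_i,n_i)$ of nonnegative integers, put $L_i=4m_i+6n_i+1$.

**Theorem 1 (closed formulas).** For all $\ell,m,n\ge0$,

$$
K^U_{\ell,m,n}=\frac{(2t+1)!}{6^\ell\,\ell!}\,S_{m,n},
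$$

$$
K^V_{\ell,m,n}=\frac{(2t)!}{2^{\ell+1}\ell!}\sum_{\substack{m_1+m_2+m_3=m\\ n_1+n_2+n_3=n}}L_1\big[(L_1-1)(L_1-3L_2-2)+2L_2L_3\big]\prod_{i=1}^3S_{m_i,n_i}.
$$

For every $w$,

$$
C_{\ell,m,n}(w)=\frac{3^N\,t!}{\ell!}\,(w+N)_\ell\sum_{r=0}^{m+n}\binom{2w/3}{r}\sum\ \prod_{i=1}^rL_i!!\,S_{m_i,n_i},
$$

where the inner sum is over ordered $r$-tuples of nonzero pairs $(m_i,n_i)$ with sum $(m,n)$.

For example, (4) gives $S_{1,0}=-1/180$, $S_{0,1}=1/2835$ and $S_{2,0}=-1/90720$. The second formula then gives $K^V_{0,2,0}=-132$.

Let $\mathbb Z_{(6)}$ be the ring of rationals with denominator prime to 6, and let $v_p$ be the $p$-adic valuation.

**Theorem 2 (all powers of $\eta$).** We have

$$
C_{\ell,m,n}(w)=\frac{t!}{\ell!\,m!\,n!}\,(w+N)_\ell\Big(-\frac12\Big)^m\Big(\frac23\Big)^n\psi_{m,n}(w),
$$

where $\psi_{m,n}\in\mathbb Z_{(6)}[w]$ is monic of degree $m+n$ and

$$\psi_{m,n}(w)\equiv w^{m+n}\pmod 6 .$$

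Consequently:

1. If $p\in\{2,3\}$ and $w$ is rational with $v_p(w)\le0$, then $v_p(\psi_{m,n}(w))=(m+n)v_p(w)$.
2. If $k$ is a positive integer with $12\nmid k$, or a negative odd integer, then every monomial $P^\ell Q^mR^n$ of weight $2t$ occurs in $\delta^t\eta^k/\eta^k$. This is false for $k=12$.

The case $p=3$, $w=3/2$ is not covered by Theorem 2 and needs a separate argument.

**Theorem 3 (Ramanujan's coefficients).** For all $\ell,m,n\ge0$, with $(-1)!!=1$,

$$
K^U_{\ell,m,n}\in\frac{(2t+1)!}{\ell!\,m!\,n!\;6^\ell\,(-180)^m\,2835^n}\,\big(1+6\mathbb Z_{(6)}\big),
$$

$$
K^V_{\ell,m,n}\in(-1)^m\Big(\frac83\Big)^n\frac{t!}{\ell!\,m!\,n!}\,\frac{(2t-1)!!}{(2N-1)!!}\,\big(1+12\mathbb Z_{(6)}\big).
$$

In particular, every coefficient is nonzero and has the same 2-adic and 3-adic valuations as the displayed prefactor.

The first prefactor is exactly the weight $\phi_U(1^\ell2^m3^n)$ of [AOS]. Thus eliminating $E_8,E_{10},\dots$ from their formula for $U_{2t}$ never changes the power of 2 or 3 in a remaining weight.

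**Corollary 4.** Bunkova's conjecture holds:

$$
v_2(a_{m,n})=v_2\Big(\frac{(4m+6n+1)!}{m!\,n!}\Big)-3m-4n,\qquad
v_3(a_{m,n})=v_3\Big(\frac{(4m+6n+1)!}{m!\,n!}\Big)-m-n .
$$

Moreover, the least common denominator of the coefficients $K^U_{\ell,m,n}$ of $U_{2t}$ is $3^{\,t-v_3((2t+1)!!)}$.

Our last result limits how far Theorem 1 can be simplified.

**Proposition 5.** For $w\ne0$, the sequence $m\mapsto C_{0,m,0}(w)$ satisfies no nontrivial linear recurrence with polynomial coefficients.

A finitely supported sum of a proper hypergeometric term over a fixed number of indices always satisfies such a recurrence [WZ]. Hence no formula of that kind exists for $K^U$ or $K^V$.

## 2. Preliminaries

Let $\sigma$ be the sigma function of the lattice $\pi i(\mathbb Z+\tau\mathbb Z)$. The lattice sums are $G_{2k}=-2k\,\epsilon_kE_{2k}$ for $k\ge2$, so

$$g_2=4Q/3,\qquad g_3=-8R/27.\tag{5}$$

Since $\log(\sigma(z)/z)=-\sum_{k\ge2}G_{2k}z^{2k}/(2k)$, the identities (3) read

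$$
\sum_t\frac{U_{2t}z^{2t+1}}{(2t+1)!}=e^{Pz^2/6}\sigma(z),\qquad
\sum_t\frac{V_{2t}z^{2t}}{(2t)!}=e^{Pz^2/2}\,\frac{\sigma(2z)}{2\sigma(z)}.\tag{6}
$$

Define rational numbers $s_{m,n}$ by

$$\sigma(z)=\sum_{m,n}s_{m,n}Q^mR^nz^{2N+1}.$$

This expansion holds for an arbitrary lattice if $Q,R$ are defined by (5). We will show that $s_{m,n}=S_{m,n}$.

The dependence on $\ell$ follows from the standard $\mathfrak{sl}_2$-action on quasimodular forms [Za, §5]. By (1), the commutator $[\partial_P,\delta+wP]$ acts on polynomials of weight $2j$ as multiplication by $2j+w$. Summing over $0\le j<t$ gives $\partial_PF_t=t(t-1+w)F_{t-1}$. Hence

$$
C_{\ell,m,n}(w)=\binom t\ell(w+N)_\ell\,C_{0,m,n}(w).\tag{7}
$$

Taylor's formula gives

$$
\sum_tF_t(w)\frac{y^t}{t!}=\frac{\eta^{2w}\big(\tau+\frac{6y}{\pi i}\big)}{\eta^{2w}(\tau)}=\exp\Big(w\sum_{j\ge1}\delta^{j-1}P\,\frac{y^j}{j!}\Big).\tag{8}
$$

By algebraic independence, the outer terms are equal in $\mathbb Q[w,P,Q,R][[y]]$. Setting $P=0$ and $y=1$ gives an identity of power series in $Q,R$:

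$$
\Phi_w:=\sum_{m,n}\frac{C_{0,m,n}(w)}{N!}Q^mR^n=e^{wG},\qquad G:=\sum_{j\ge1}\frac{(\delta^{j-1}P)|_{P=0}}{j!}.\tag{9}
$$

## 3. Proof of Theorem 1

### 3.1. A hook formula for the sigma function

**Proposition 6.** For any lattice, let $e_1,e_2,e_3$ be the roots of $4x^3-g_2x-g_3$, and put $\alpha=e_1-e_3$, $\beta=e_2-e_3$. Then, as power series in $z$,

$$
e^{-e_3z^2/4}\,\sigma(z)=z\sum_{\lambda,\mu}\omega(\lambda,\mu)\Big(\frac{\alpha z^2}4\Big)^{|\lambda|}\Big(\frac{\beta z^2}4\Big)^{|\mu|}.
$$

The passage from a determinant to a Schur expansion follows the idea of [Na]. The new point is a choice of local parameter and multiplier for which every minor factors completely. The resulting sum resembles Nekrasov's sums over pairs of partitions [Ne].

We use three classical facts. Write $H_\lambda=\prod_{s\in\lambda}h(s)$.

* **(F1)** [FS] If $\varphi_1,\dots,\varphi_M$ is a basis of the elliptic functions with poles only on the lattice, of order at most $M$, then $\det(\varphi_i(z_j))$ is a nonzero constant times
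$$\sigma(z_1+\dots+z_M)\prod_{i<j}\sigma(z_i-z_j)\prod_j\sigma(z_j)^{-M}.$$
* **(F2)** [Mac, I.3, Ex. 4] For $f=\sum f_ku^k$, put $s_\lambda[f]=\det(f_{\lambda_i-i+j})$. Then
$$s_\lambda[(1-\alpha u)^{-y}]=\alpha^{|\lambda|}\prod_{s\in\lambda}\frac{y+c(s)}{h(s)}.$$
* **(F3)** [Mac, I.1, Ex. 1 and I.3, Ex. 5] The specialization of power sums $p_1\mapsto z$, $p_k\mapsto0$ for $k\ge2$ sends the Schur function $s_\kappa$ to $z^{|\kappa|}/H_\kappa$. If $\kappa$ has at most $M$ parts and $l_i=\kappa_i+M-i$, then $1/H_\kappa=\prod_{i<j}(l_i-l_j)/\prod_il_i!$.

*Proof.* **Step 1: a determinant.** Use the odd local parameter $x=(\wp(z)-e_3)^{-1/2}=z+\cdots$. Its inverse is $z(x)=x-\frac{e_3}2x^3+\cdots$, and

$$-\tfrac12\wp'=x^{-3}(1-\alpha x^2)^{1/2}(1-\beta x^2)^{1/2}.$$

Let $M=2r+1$. In (F1), take the basis consisting of $(\wp-e_3)^i$ for $0\le i\le r$ and $-\frac12\wp'\,(\wp-e_3)^j$ for $0\le j<r$. Put

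$$f(u)=(1-\alpha u)^{-1/2},\qquad g(u)=(1-\beta u)^{1/2}.$$

After multiplication by $x^Mf(x^2)$ and reordering, the basis becomes

$$x^{2i+1}f(x^2)\quad(0\le i\le r),\qquad x^{2j}g(x^2)\quad(0\le j<r).$$

Let $T$ be the determinant of these $M$ series at $x_1,\dots,x_M$, divided by $\prod_{i<j}(x_i-x_j)$. By (F1), for a constant $c_0\neq0$,

$$
T=c_0\,\sigma\Big(\sum_jz(x_j)\Big)\prod_j\frac{x_jf(x_j^2)}{\sigma(z(x_j))}\prod_{i<j}\mathcal E(x_i,x_j),\tag{10}
$$

where

$$
\mathcal E(x,y)=\frac{\sigma(z(x)-z(y))}{x-y}\cdot\frac{xy}{\sigma(z(x))\,\sigma(z(y))}.
$$

**Step 2: specialization.** The series $\mathcal E$ is symmetric and $\mathcal E(x,0)=1$. Thus $\log\mathcal E=\sum_{a,b\ge1}q_{ab}x^ay^b$ with $q_{ab}=q_{ba}$. From $\sigma(z)=z+O(z^5)$ we get $q_{11}=-e_3/2$.

The power sums $p_1,\dots,p_M$ of the $x_j$ are algebraically independent. We may therefore apply the specialization in (F3) to (10), working modulo $z^{M+1}$. Under it:

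* $\sum_jz(x_j)$ maps to $z$;
* the middle product maps to 1, because each factor is an even series with constant term 1;
* $\sum_{i<j}\log\mathcal E(x_i,x_j)=\frac12\sum q_{ab}(p_ap_b-p_{a+b})$ maps to $-e_3z^2/4$.

So $T$ maps to $c_0e^{-e_3z^2/4}\sigma(z)$.

Now expand $T$ by Cauchy–Binet. The odd and even rows involve disjoint sets of powers of $x$, so each minor splits. The terms are indexed by partitions $\lambda,\rho$ with at most $r+1$ and $r$ parts respectively. Put

$$a_i=\lambda_i+r+1-i,\qquad b_j=\rho_j+r-j,\qquad l=(2a_1+1,\dots,2a_{r+1}+1,2b_1,\dots,2b_r).$$

Up to one overall sign,

$$T=\sum_{\lambda,\rho}s_\lambda[f]\,s_\rho[g]\,\frac{\det(x_j^{l_i})}{\prod_{i<j}(x_i-x_j)}.$$

By (F3), the last quotient specializes to $W(\lambda,\rho)z^{2|\lambda|+2|\rho|+1}$, where

$$W(\lambda,\rho)=\prod_{i<j}(l_i-l_j)\Big/\prod_il_i!.$$

The $l_i$ need not be ordered, since both expressions are alternating in them. Comparing coefficients of $z$ determines $c_0$, and we obtain

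$$
e^{-e_3z^2/4}\sigma(z)\equiv\sum_{\lambda,\rho}s_\lambda[f]\,s_\rho[g]\,\frac{W(\lambda,\rho)}{W(\varnothing,\varnothing)}\,z^{2|\lambda|+2|\rho|+1}\pmod{z^{2r+2}}.\tag{11}
$$

Only terms with $|\lambda|+|\rho|\le r$ matter here, so the length restrictions can be dropped.

**Step 3: the weights.** Use $(2a+1)!=2^aa!\,(2a+1)!!$, $(2b)!=2^bb!\,(2b-1)!!$ and (F3). Up to a factor depending only on $r$,

$$
W(\lambda,\rho)=\frac{Z(\lambda,\rho)}{2^{|\lambda|+|\rho|}H_\lambda H_\rho},\qquad
Z(\lambda,\rho)=\frac{\prod_{i,j}(2a_i+1-2b_j)}{\prod_i(2a_i+1)!!\,\prod_j(2b_j-1)!!}.
$$

First build $\rho$ one cell at a time, keeping $\lambda=\varnothing$. A step $b\to b+1$ adds a cell of content $c'=b+1-r$ and multiplies $Z$ by

$$\frac1{2b+1}\prod_{a=0}^r\frac{2a-1-2b}{2a+1-2b}=\frac1{2c'-3}.$$

Next build $\lambda$. A step $a\to a+1$ adds a cell of content $c=a-r$ and multiplies $Z$ by

$$\frac1{2a+3}\prod_j\frac{2a+3-2b_j}{2a+1-2b_j}.$$

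For $\rho=\varnothing$ this factor telescopes to $1/(2c+3)$. Each cell of $\rho$, corresponding to a step $b\to b+1$, multiplies the factor by

$$\frac{(2a+1-2b)^2}{(2a+1-2b)^2-4},\qquad\text{where }2a+1-2b=2c-2c'+3.$$

Let $\mu$ be the conjugate of $\rho$, so that its contents are the numbers $-c'$. By (F2), apart from the cross factors, a cell of $\lambda$ and a cell of $\rho$ contribute to (11) the respective factors

$$\frac{\alpha z^2}4\cdot\frac{2c+1}{h^2(2c+3)}\qquad\text{and}\qquad\frac{\beta z^2}4\cdot\frac{-2c'+1}{h^2(-2c'+3)}.$$

Together with the cross factors, these give the term of Proposition 6 indexed by $(\lambda,\mu)$. Since $r$ is arbitrary, the proof is complete. ∎

### 3.2. Extracting the coefficients

Proposition 6 gives

$$
\sum_{2m'+3n'=N}s_{m',n'}Q^{m'}R^{n'}=4^{-N}\sum_{j+|\lambda|+|\mu|=N}\frac{\omega(\lambda,\mu)}{j!}\,e_3^j\,\alpha^{|\lambda|}\beta^{|\mu|}.\tag{12}
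$$

Every triple of distinct numbers with sum zero comes from a lattice, so (12) is a polynomial identity on the plane $e_1+e_2+e_3=0$. By (5), the numbers $3e_i$ are the roots of $x^3-3Qx+2R$.

Substitute $(3e_1,3e_2,3e_3)=(1-u,\,-1-u,\,2u)$. Then

$$3Q=1+3u^2,\qquad R=u(1-u^2),\qquad3\alpha=1-3u,\qquad3\beta=-(1+3u).$$

The series $\xi=R\,(3Q)^{-3/2}=u+\cdots$ satisfies

$$\frac{d\xi}\xi=\frac{(1-9u^2)\,du}{u(1-u^2)(1+3u^2)}.$$

Divide (12) by $(3Q)^mR^n$. The left side becomes $\sum3^{-m'}s_{m',n'}\xi^{n'-n}$. Multiplying by $d\xi/\xi$ and taking the residue at $u=0$ isolates the term $n'=n$. Hence

$$
s_{m,n}=\frac{3^m}{12^N}\sum_{j+|\lambda|+|\mu|=N}\frac{(-1)^{|\mu|}2^j\omega(\lambda,\mu)}{j!}\,[u^{n-j}]\frac{(1-3u)^{|\lambda|+1}(1+3u)^{|\mu|+1}}{(1+3u^2)^{m+1}(1-u^2)^{n+1}}.
$$

Expanding the four factors by the binomial theorem gives $s_{m,n}=S_{m,n}$.

The formula for $K^U$ now follows from (6). The formula for $K^V$ follows from (6) and the duplication formula

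$$\frac{\sigma(2z)}{\sigma(z)}=-\wp'\sigma^3=\sigma'''\sigma^2-3\sigma''\sigma'\sigma+2(\sigma')^3.$$

Finally, (2) and the formula for $K^U$ give

$$\Phi_{3/2}=\sum_{m,n}3^N(2N+1)!!\,S_{m,n}Q^mR^n.$$

By (9), $\Phi_w=\Phi_{3/2}^{2w/3}=\sum_r\binom{2w/3}r(\Phi_{3/2}-1)^r$. Together with (7), this gives the formula for $C_{\ell,m,n}(w)$. ∎

## 4. Proof of Theorem 2

**Lemma 7.** Let $I$ be an ideal of a subring of $\mathbb Q$. Suppose that

$$\Gamma=X+Y+\sum_{m+n\ge2}\gamma_{m,n}\frac{X^mY^n}{m!\,n!}\qquad\text{with all }\gamma_{m,n}\in I.$$

Then the coefficient of $X^mY^n/(m!\,n!)$ in $e^{w\Gamma}$ is $w^{m+n}$ plus terms of lower degree in $w$ with coefficients in $I$.

*Proof.* Put $\gamma_{1,0}=\gamma_{0,1}=1$. By the exponential formula, the coefficient is a sum over set partitions of a set with $m$ red and $n$ blue elements. A block with $i$ red and $j$ blue elements contributes the factor $w\gamma_{i,j}$. The partition into singletons gives $w^{m+n}$. Every other partition has fewer blocks and at least one factor in $I$. ∎

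Put $X=-Q/2$ and $Y=2R/3$, and write the series $G$ of (9) as

$$G=\sum g_{m,n}\frac{X^mY^n}{m!\,n!}.$$

**Lemma 8.** We have $g_{1,0}=g_{0,1}=1$ and $g_{2,0}=-6$. Moreover, $g_{m,n}\in6\mathbb Z_{(6)}$ whenever $m+n\ge2$.

*Proof.* The relations (1) imply Chazy's equation

$$\delta^3P=12P\,\delta^2P-18(\delta P)^2.$$

Put $k_j=12(\delta^jP)|_{P=0}$. Then $k_0=0$, $k_1=-12Q$, $k_2=48R$ and $k_3=-216Q^2$. Applying $\delta^j$ to Chazy's equation gives

$$k_{j+3}=\sum_{i=0}^j\binom jik_ik_{j+2-i}-\frac32\sum_{i=0}^j\binom jik_{i+1}k_{j+1-i}.$$

For $j\ge1$, the terms $i$ and $j-i$ of the second sum are equal, and a central term has an even binomial coefficient. The denominator 2 therefore cancels. By induction,

$$k_j\in\mathbb Z[12Q,\ 216Q^2,\ 48R].$$

Let $\kappa$ be the coefficient of $Q^mR^n$ in $k_{N-1}$. It follows that

$$v_2(\kappa)\ge\lceil3m/2\rceil+4n,\qquad v_3(\kappa)\ge m+n.$$

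By definition,

$$g_{m,n}=\frac{m!\,n!}{12\,N!}\,(-2)^m\Big(\frac32\Big)^n\kappa,$$

which gives the three stated values.

Let $d_p(N)$ be the sum of the base-$p$ digits of $N$. Legendre's formula $v_p(N!)=(N-d_p(N))/(p-1)$ yields

$$v_2(g_{m,n})\ge v_2(m!\,n!)+d_2(N)+\lceil m/2\rceil-2,\tag{13}$$

$$v_3(g_{m,n})\ge v_3(m!\,n!)+\frac{n+d_3(N)}2-1.\tag{14}$$

Suppose $m+n\ge2$. The right side of (13) is positive in each case:

* If $m=0$, then $v_2(n!)\ge1$ and $d_2(3n)\ge2$.
* If $(m,n)=(1,1)$, then $d_2(5)=2$.
* Otherwise each of its first three terms is at least 1.

The right side of (14) is positive if $n\ge2$ or $m\ge3$. It is also positive for $(1,1)$ and $(2,1)$, since $d_3(5)=d_3(7)=3$. The only remaining case is $g_{2,0}=-6$. ∎

Define $\psi_{m,n}(w)$ as the coefficient of $X^mY^n/(m!\,n!)$ in $e^{wG}$. The formula for $C_{\ell,m,n}(w)$ follows from (7) and (9). Monicity and the congruence follow from Lemmas 7 and 8.

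If $p\in\{2,3\}$ and $v_p(w)\le0$, every lower term of $\psi_{m,n}(w)$ has valuation strictly greater than that of $w^{m+n}$. This proves assertion 1.

For assertion 2, take $w=k/2$. Since $12\nmid k$, either $v_2(w)\le0$ or $v_3(w)=0$. Thus $\psi_{m,n}(w)\ne0$. Also $(w+N)_\ell\ne0$ for the stated values of $k$.

Finally, $\psi_{2,0}(w)=w(w-6)$, so $Q^2$ does not occur in $\delta^4\eta^{12}/\eta^{12}$. ∎

We do not determine whether any coefficient vanishes for $k=24,36,\dots$.

## 5. Proofs of Theorem 3 and Corollary 4

**The series $V_{2t}$.** Theorem 2 gives $2^{m+n}\psi_{m,n}(1/2)\in1+12\mathbb Z_{(6)}$. Also

$$2^\ell\big(N+\tfrac12\big)_\ell=\frac{(2t-1)!!}{(2N-1)!!}.$$

Substituting into (2) proves the assertion for $K^V$.

**The series $U_{2t}$ at the prime 2.** Theorem 2 with $w=3/2$ gives

$$v_2(K^U_{\ell,m,n})=v_2\Big(\frac{t!}{\ell!\,m!\,n!}\Big)+3n.$$

Since $v_2((2t+1)!)=t+v_2(t!)$, this equals the valuation of the prefactor in Theorem 3. By (6), the ratio of $K^U_{\ell,m,n}$ to that prefactor is

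$$u_{m,n}=m!\,n!\,(-180)^m\,2835^n\,s_{m,n}.$$

Thus $u_{m,n}$ is a 2-adic unit, and so $v_2(u_{m,n}-1)\ge1$. It remains to prove $v_3(u_{m,n}-1)\ge1$.

**The series $U_{2t}$ at the prime 3.** Put $a=-Q/3$ and $b=2R/27$, so that $(\wp')^2=4(\wp^3+a\wp+b)$. Write $d=m+n$ and

$$z^2\wp(z)=\sum_{m,n}c_{m,n}a^mb^nz^{2N}.$$

**Lemma 9.** We have $v_3(c_{m,n})\ge-d/2$.

*Proof.* Let $\mathcal A\subset\mathbb Q[a,b]$ be the subring of polynomials in which the coefficient of each $a^mb^n$ has 3-adic valuation at least $-(m+n)/2$.

The series $x=\wp^{-1/2}=z+\cdots$ satisfies $dx/dz=(1+ax^4+bx^6)^{1/2}$. Hence

$$z=\sum_{m,n}\binom{-1/2}d\binom dm\frac{a^mb^n}{2N+1}\,x^{2N+1}.$$

We claim that this series has coefficients in $\mathcal A$. Both binomial coefficients are 3-integral, and $4d+1\le2N+1\le6d+1$. We check each $d$:

* For $d\le1$, the denominator is 1, 5 or 7.
* For $d=2$, we have $\binom{-1/2}2=3/8$ and $v_3(2N+1)\le2$.
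* For $d=3$, we have $2N+1\in\{13,15,17,19\}$, so $v_3(2N+1)\le1$.
* For $d=5$, we have $\binom{-1/2}5=-63/256$ and $v_3(2N+1)\le3$.
* For $d=4$ and $d\ge6$, we have $6d+1<3^{\lfloor d/2\rfloor+1}$.

Thus $z\in x+x^2\mathcal A[[x]]$. Series reversion gives $x\in z+z^2\mathcal A[[z]]$, and therefore $z^2\wp=(z/x)^2\in\mathcal A[[z]]$. ∎

The first Laurent coefficients of $\wp$ are [DLMF, §23.9]

$$c_{1,0}=-\tfrac15,\quad c_{0,1}=-\tfrac17,\quad c_{2,0}=\tfrac1{75},\quad c_{1,1}=\tfrac3{385},\quad c_{0,2}=\tfrac1{637}.$$

Now put $X=az^4/60=-Qz^4/180$ and $Y=bz^6/210=Rz^6/2835$. Integrating $(\log\sigma)''=-\wp$ twice gives

$$
\log\frac{\sigma(z)}z=X+Y+\sum_{m+n\ge2}\gamma_{m,n}\frac{X^mY^n}{m!\,n!},\qquad
\gamma_{m,n}=-\frac{m!\,n!\,60^m\,210^n\,c_{m,n}}{2N(2N-1)}.
$$

We show that $v_3(\gamma_{m,n})\ge1$ for all $d\ge2$. For $d=2$,

$$\gamma_{2,0}=-\tfrac{12}7,\qquad\gamma_{1,1}=-\tfrac{12}{11},\qquad\gamma_{0,2}=-\tfrac{150}{143}.$$

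For $d\ge3$, Lemma 9 gives

$$v_3(\gamma_{m,n})\ge v_3(m!\,n!)+\lceil d/2\rceil-v_3\big(2N(2N-1)\big).\tag{15}$$

If $d\in\{3,4\}$, then $12\le2N\le24$. The last valuation in (15) is at most 1 unless $2N=18$. In that case it equals 2, and $(m,n)$ is $(0,3)$ or $(3,1)$, so $v_3(m!\,n!)=1$. Thus the right side of (15) is positive.

If $d\ge5$, then $v_3(m!\,n!)\ge1$. The coprime integers $2N$ and $2N-1$ are at most $6d<3^{\lceil d/2\rceil+1}$. So the last valuation is at most $\lceil d/2\rceil$, and the right side of (15) is again positive.

The coefficient of $X^mY^n/(m!\,n!)$ in $\sigma(z)/z$ is $u_{m,n}$. Lemma 7 with $w=1$ gives $v_3(u_{m,n}-1)\ge1$. This proves Theorem 3. ∎

*Proof of Corollary 4.* By (5), $X=-g_2z^4/240$ and $Y=-g_3z^6/840$. Therefore

$$a_{m,n}=(-1)^{m+n}\frac{(2N+1)!}{m!\,n!\,120^m\,1680^n}\,u_{m,n},\qquad u_{m,n}\in1+6\mathbb Z_{(6)}.$$

Since $120=2^3\cdot3\cdot5$ and $1680=2^4\cdot3\cdot5\cdot7$, both valuation formulas follow.

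Next, $U_{2t}=3^{-t}(2\delta+3P)^t1$ has coefficients in $\mathbb Z[1/3]$. Theorem 3 and the identity $v_3((3n)!)=n+v_3(n!)$ give

$$v_3(K^U_{\ell,m,n})=v_3((2t+1)!)-t-v_3\big(\ell!\,m!\,(3n)!\big).$$

The product $\ell!\,m!\,(3n)!$ divides $t!$, and equals $t!$ when $\ell=t$. Hence the minimum valuation is $v_3((2t+1)!!)-t$. This is at most 0 by Legendre's formula, which proves the statement about denominators. ∎

## 6. Proof of Proposition 5

By (7), the left side of (8) equals

$$\sum_{m,n}\frac{C_{0,m,n}(w)}{N!}\,Q^mR^n\,y^N(1-Py)^{-w-N}.$$

At $\tau=i$ we have $R=0$, $P=3/\pi$ and $Q\ne0$. Substituting $\zeta=Py/(1-Py)$ gives

$$
\sum_{m\ge0}\frac{C_{0,m,0}(w)}{(2m)!}\Big(\frac{\pi^2Q(i)}9\Big)^m\zeta^{2m}=(1+\zeta)^{-w}\,\frac{\eta^{2w}\big(i\frac{1-\zeta}{1+\zeta}\big)}{\eta^{2w}(i)}\qquad(|\zeta|<1).
$$

Suppose that $C_{0,m,0}(w)$ satisfied a nontrivial linear recurrence with polynomial coefficients. Then this series would satisfy a linear differential equation with polynomial coefficients, so it would continue analytically across some arc of the unit circle.

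It would follow that $\eta^{2w}$ continues across a real interval. Since $w\ne0$, taking the logarithmic derivative would continue $P$ meromorphically across that interval. The same would then hold for $Q=P^2-\delta P$.

But $Q$ vanishes on the $\mathrm{SL}_2(\mathbb Z)$-orbit of $e^{2\pi i/3}$, which accumulates at every real point. This would force $Q\equiv0$, a contradiction. ∎
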